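\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\gls}{\widetilde\omega}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\fr}{\mathsf{F}}
\newcommand{\hl}{{\leftarrow}}
\newcommand{\hr}{{\rightarrow}}
\newcommand{\oo}{{\circ}}
\newcommand{\xx}{{\times}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ask}{Open problem}[section]

\title{Generic Limit Sets on Which a Cellular Automaton Acts as a Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

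\begin{abstract}
The generic limit set of a cellular automaton is the least closed set that attracts a comeager set of configurations. Esnay, N\'u\~nez and T\"orm\"a asked which subshifts arise in this way when the automaton acts on them as the shift, and which when it acts as the identity. We answer both questions. For the shift, they are exactly the chain mixing $\Pi^0_2$ subshifts. For the identity, they are exactly the coded systems generated by a computably enumerable set of words whose lengths have greatest common divisor $1$. We also show that a nonwandering subshift of finite type is a generic limit set if and only if its components are mixing and factor onto one another.
\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton (CA) updates all cells of a bi-infinite sequence by one local rule. There are several ways to say what remains of the space after a long time. The limit set keeps every configuration that has arbitrarily long histories, however exceptional they are. Milnor's generic limit set \cite{Mi} keeps only what is seen from a topologically typical initial condition. Djenaoui and Guillon \cite{DG} showed that the generic limit set of a CA is a subshift, which raises the question of which subshifts can be obtained.

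T\"orm\"a \cite{To} proved that the language of a generic limit set is $\Sigma^0_3$, that this is optimal, and that the action of the CA on the set imposes further constraints. Delacourt \cite{De} proved a Rice theorem for generic limit sets, and Rojas and Sablik \cite{RS} studied the complexity of attractors of general computable systems. The strongest realization result that we know of is due to Esnay, N\'u\~nez and T\"orm\"a \cite{ENT}. A generic limit set on which the CA acts as the shift must be chain mixing and $\Pi^0_2$. Their Theorem~7.1 gives the converse under an extra hypothesis: the subshift must be $\Delta^0_2$, or contain a nonempty $\Pi^0_1$ subshift. They ask for the exact class (Open problem~8.1), for its analogue when the action is the identity (8.2), and for the subshifts of finite type (8.3) and sofic shifts (8.4) that are generic limit sets.

We solve the first two problems. Our main result, Theorem~\ref{thm:shift}, removes the extra hypothesis: for each $d\neq0$, the generic limit sets on which the CA acts as $\sigma^d$ are exactly the chain mixing $\Pi^0_2$ subshifts. Theorem~\ref{thm:id} treats $d=0$, where the answer is a class of coded systems. Theorem~\ref{thm:sft} solves the third problem for nonwandering subshifts of finite type, extending the transitive case of \cite{ENT}. The general third problem and the fourth remain open.

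The outline of the main construction comes from \cite{ENT}. Finite segments emit periodic words. A segment that recognizes, from the letters it receives, that a better informed segment lies to its right, glues its own word to the incoming one and disappears. For a $\Pi^0_2$ language, no finite computation can certify a gluing word. Moreover, the incoming word may contain earlier gluing words, so errors could accumulate. This is where \cite{ENT} needs its extra hypothesis. We always use the gluing word that currently looks best, an idea found in the $\Delta^0_2$ case of \cite{ENT} and in the work of Hellouin de Menibus and Sablik on sets of limit measures \cite[Prop.~6]{HS}. The new point is that this operation preserves a strongly connected component of a finite graph, which the automaton never needs to know (Lemma~\ref{lem:words}). Hence it can be repeated without loss.

Section~\ref{sec:def} fixes terminology and Section~\ref{sec:prelim} collects auxiliary facts. Section~\ref{sec:obs} contains the necessary conditions. Section~\ref{sec:gen} builds the automaton on which all our realizations rest. Sections~\ref{sec:id}, \ref{sec:shift} and~\ref{sec:sft} prove the three theorems, and Section~\ref{sec:future} lists remaining questions.

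\section{Definitions}\label{sec:def}

Let $\A$ be a finite alphabet and $\sigma$ the left shift on $\A^\Z$. The \emph{cylinder} $[w]_i$ consists of the configurations that carry the word $w$ starting at position $i$, and $[w]=[w]_0$. A \emph{subshift} is a closed set $X$ with $\sigma(X)=X$; all our subshifts are nonempty. Its \emph{language} $\lang(X)$ is the set of subwords of its points, and $\lang_k(X)=\lang(X)\cap\A^k$. We say that $X$ is $\Pi^0_2$ if there is a computable predicate $\phi$ with
\begin{equation}\label{eq:pi2}
\lang(X)=\{v\in\A^*\mid \forall i\ \exists l\ \phi(v,i,l)\}.
\end{equation}
The other arithmetical classes also refer to $\lang(X)$.

A \emph{subshift of finite type} (SFT) with \emph{window size} $k$ is defined by forbidding words of length at most $k$. It is \emph{nonwandering} if it is a disjoint union of finitely many transitive SFTs, its \emph{components}. For a subshift $X$, let $\mathcal S_k(X)$ be the SFT that forbids $\A^k\setminus\lang_k(X)$. Then $X$ is \emph{chain transitive} if all $\mathcal S_k(X)$ are transitive, and \emph{chain mixing} if they are all mixing. For a nonempty set $C$ of nonempty words, the \emph{coded system} $X_C$ is the subshift whose language consists of the subwords of words in $C^*$. We refer to \cite{LM} for standard facts of symbolic dynamics.

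A \emph{CA} is a map $f\colon\B^\Z\to\B^\Z$ given by a local rule of some radius $r\geq 1$. We write $\omega(x)$ for the set of limit points of $(f^t(x))_{t\in\N}$. The \emph{realm} of a closed set $K$ is $\{x\mid\omega(x)\subset K\}$. The \emph{generic limit set} $\gls(f)$ is the least closed set with a comeager realm. It is \emph{inclusion-minimal} if all of its proper closed subsets have meager realms. In realization statements, $\B$ may be larger than the alphabet of the subshift.

\section{Preliminary results}\label{sec:prelim}

\begin{lemma}[\cite{DG}, Prop.~4.11]
The generic limit set of a CA is a nonempty subshift, invariant under the CA.
\end{lemma}

\begin{lemma}\label{lem:crit}
Let $f$ be a CA on $\B^\Z$ and $X\subset\B^\Z$ a subshift.
\begin{enumerate}
\item If $X$ has a comeager realm and $\{x\mid\omega(x)\cap[s]\neq\emptyset\}$ is nonmeager for each $s\in\lang(X)$, then $\gls(f)=X$.
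\item Let $G$ be comeager. Suppose that for each cylinder $U$, each $s\in\lang(X)$ and all $n,T\in\N$, there is a cylinder $U'\subset U$ such that every $x\in U'\cap G$ satisfies
\[
f^t(x)_{[-n,n]}\in\lang(X)\text{ for all large }t,\qquad f^t(x)\in[s]\text{ for some }t\geq T.
\]
Then for comeager many $x$, the set $\omega(x)$ lies in $X$ and meets $[s]$ for all $s\in\lang(X)$. In particular $\gls(f)=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first item, $\gls(f)\subset X$ by definition. Each of the nonmeager sets meets the realm of $\gls(f)$, so $\gls(f)$ meets each $[s]$. In the second, the union of the cylinders $U'$ is open and dense for each triple $(s,n,T)$. Intersect these countably many sets with $G$.
\end{proof}

The next fact is classical, and we recall why it holds.

\begin{lemma}\label{lem:realtime}
Fix a multitape Turing machine and a constant $c$. There is a local rule that simulates the machine in real time on any interval of $N$ blank cells with marked ends, with the finite control in the leftmost cell, as long as no tape uses more than $cN$ squares.
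\end{lemma}

\begin{proof}
A tape is a pair of stacks. Let $s_t$ be the content of a stack after $t$ steps, cut from the top into blocks of a fixed size larger than $c+1$. At time $t$, cell $i$ stores the $i$th blocks of $s_{t-i-1}$ and $s_{t-i}$, and the operation leading from the former stack to the latter. An operation moves entries by at most one place. Thus cell $i$ can compute the first entry of block $i+1$ of $s_{t-i}$ with the help of its right neighbor. Its left neighbor (the control, if $i=0$) supplies the next operation and the entry preceding block $i$. These data determine block $i$ of $s_{t-i+1}$.
\end{proof}

\section{Obstructions}\label{sec:obs}

The necessary conditions for two of our theorems are already known.

\begin{proposition}[\cite{To,ENT}]\label{prop:known}
Let $f$ be a CA and $X=\gls(f)$.
\begin{enumerate}
\item If $X$ is chain transitive, then it is chain mixing \cite[Cor.~4.3, Lemma~4.4]{ENT}.
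\item If $X$ is inclusion-minimal, then it is $\Pi^0_2$ \cite[Prop.~4.6]{ENT}.
\item If $f|_X=\sigma^d|_X$ with $d\neq0$, then $X$ is chain transitive \cite[Prop.~5]{To} and inclusion-minimal \cite[Cor.~3.5]{ENT}.
\item If $X$ is a nonwandering SFT, then $f$ maps its components onto one another along a cyclic permutation \cite[Lemma~4]{To}, and every finite factor of $(X,\sigma)$ consists of fixed points \cite[Prop.~6]{To}.
\end{enumerate}
\end{proposition}

If $f$ is the identity on $\gls(f)$, then $\gls(f)$ is mixing and $\Sigma^0_1$ \cite[Props.~2 and~3]{To}. The blocking word argument used there gives more.

\begin{proposition}\label{prop:coded}
If a CA $f$ is the identity on $X=\gls(f)$, then $X=X_C$ for a computably enumerable set $C$ that contains words of all large lengths.
\end{proposition}

\begin{proof}
Let $f$ have alphabet $\B$ and radius $r$. The closed sets
\[
\{x\mid f^t(x)_{[-r,2r)}\in\lang(X)\text{ for all }t\geq T\},\qquad T\in\N,
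\]
cover the realm of $X$, so one of them contains a cylinder. On that cylinder, $f^t(x)_{[0,r)}$ is constant for $t\geq T$. Shrink it to a cylinder $[b]_{-l}$ whose support contains $[0,r)$ and determines $f^t(x)_{[0,r)}$ for $t\leq T$. The whole sequence $(f^t(x)_{[0,r)})_{t\in\N}$ is then the same for all $x\in[b]_{-l}$.

Let $v\in\B^*$, $n=|bv|$ and $x\in[bvb]_{-l}$. The first and last $r$ letters of $W_t=f^t(x)_{[0,n+r)}$ are prescribed at all times. So $W_t$ depends only on $v$ and $t$, and for $t\geq T$ the word $W_{t+1}$ is a fixed function of $W_t$. Taking $x$ in the realm of $X$ shows that $W_t$ is eventually constant. Let $c(v)$ be the prefix of length $n$ of its limit. It is computable: iterate until $W_t=W_{t+1}$ with $t\geq T$. Put $C=\{c(v)\mid v\in\B^*\}$. This set has words of all lengths at least $|b|$.

Comeager many configurations can be parsed as $\cdots bv_{-1}bv_0bv_1\cdots$. Their orbits converge to a translate of $\cdots c(v_{-1})c(v_0)c(v_1)\cdots$, so $X\subset X_C$. Conversely, the cylinder $[bv_1b\cdots v_kb]_{-l}$ meets the realm of $X$, and its orbits eventually stay in $[c(v_1)\cdots c(v_k)]$. Hence $X_C\subset X$.
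\end{proof}

\section{Generic construction}\label{sec:gen}

We need to compute in finite zones regardless of the initial data. The usual method, from \cite{DPST,BDPST} and also used in \cite{HS,De,ENT}, has a symbol $\ast$ that is never produced by the rule. It launches counters that erase the initial data, and the younger of two colliding counters survives. Binary counters were used for this in \cite{HS}. We give a variant with a simple comparison rule, in order to have a precise statement with a full proof.

Fix $D\geq32$. A position $p$ is a \emph{seed} of $x$ if $x_p=\ast$ and there is no other $\ast$ within distance $D$. We call $x$ \emph{seeded} if its seeds are unbounded in both directions. Seeded configurations form a comeager set. If $p<q$ are consecutive seeds, then $[p,q)$ is a \emph{segment}, of length $N=q-p>D$.

\begin{proposition}\label{prop:init}
Let $F$ be a CA on $S^\Z$. Let $o,e,\triangleright,\triangleleft\in S$ be such that $F$ does not change a cell in state $e$ whose neighborhood contains only $e$ and $o$. There exist an alphabet $\B\supset S$ with a new symbol $\ast$, a CA $f$ on $\B^\Z$ extending $F$, and a function $\theta(N)\to\infty$ computable in space $O(N)$, with the following properties. In the orbit of a seeded configuration, call a segment of length $N$ \emph{closed} before time $\theta(N)$ and \emph{open} from then on.
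\begin{enumerate}
\item At time $\theta(N)$, the segment contains $\triangleright\, e^{N-2}\,\triangleleft$.
\item An open segment is updated by the local rule of $F$, where on either side the nearest closed segment and everything beyond it are read as $o$'s.
\end{enumerate}
\end{proposition}

\subsection{Clocks}

We add the new symbols $\bs,\oo,\hl,\hr,0,1,\fr_0,\fr_1,\xx$. A \emph{body} is a word in $\oo^*\{\hl,\hr\}\{0,1\}^*$, and its arrow is the \emph{head}. A right-facing \emph{clock} is a word $\bs\,w\,\fr_i$, where $w$ is a body. We call $\bs$ the \emph{base} and $\fr_i$ the \emph{front}. The rewriting rules are
\[
\begin{array}{llll}
\bs\hl\mapsto\bs\hr, & \oo\hl\mapsto\hl0, & \hr0\mapsto\hl1, & \hr1\mapsto\oo\hr,\\[2pt]
\hr\fr_0\mapsto\hl\fr_1, & \hr\fr_1\mapsto\oo\hl, & \oo\xx\mapsto\xx e, & \bs\xx\mapsto{\triangleright}\,e.
\end{array}
\]
When the rule for $\hr\fr_0$ applies, the front \emph{strikes}. The rule for $\hr\fr_1$ also writes $\fr_0$ in the next cell to the right; we regard this as the same front, and say that it \emph{advances}. Left-facing clocks use a disjoint copy of the symbols and the mirrored rules, with $\triangleleft$ in place of $\triangleright$. Two occurrences of left-hand sides never overlap.

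There are $\ell_n=2^{n+1}-2$ bodies of length $n$. After a base, the body $\oo^{n-1}\hl$ runs once through all of them and ends at $\oo^{n-1}\hr$. This follows by induction: apart from its first and last word, the run for $n+1$ is the run for $n$ followed by the digit $0$, and then the same run followed by $1$.

The \emph{reference clock} is $\bs\,\oo^7\hl\,\fr_0$ at time $\tau_8=1$. For $n\geq8$, it strikes at time $\tau_n+\ell_n$ and advances at time $\tau_{n+1}=\tau_n+2\ell_n$. It passes through every clock whose body has length at least $8$. Note that
\begin{equation}\label{eq:growth}
\ell_{n+1}>2\ell_n.
\end{equation}

Each front also carries a bit that says whether it is \emph{armed}. Its \emph{range} consists of the six cells ahead of it. One step of $f$ performs the following local operations in order.
\begin{enumerate}
\item Cells with a state in $S$ are updated by $F$. On either side, the nearest symbol outside $S$ and everything beyond it are read as $o$'s.
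\item (Purge.) A front is replaced by $o$ unless the eight cells behind it form a suffix of a body of its own orientation.
\item The rewriting rules are applied everywhere. Advancing fronts are written last, over whatever is there. If two enter the same cell, it becomes $o$.
\item A front that has just advanced becomes armed. Any other front is disarmed if its range contains an opposite front that has just advanced.
\item Each armed front that has just struck replaces the opposite fronts in its range by $o$. If two fronts do this to each other, then instead they and the cells between them become $e$, and heads directly behind them become $\xx$.
\item Each $\ast$ becomes $o$. For each position $p$ that was a seed before the step, we write $\bs\,\oo^7\hl\,\fr_0\,o^6$ on $[p,p+16)$ and its mirror image on $[p-16,p)$, with armed fronts.
\end{enumerate}
Clearly $f$ extends $F$. In the orbit of a seeded configuration, call a front \emph{true} if a seed created it at time $1$, and \emph{false} if it was present at time $0$. There are no other fronts.

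\begin{lemma}\label{lem:false}
For each false front there is an $a\geq1$ such that it advances only at times of the form $\tau_m-a$ and strikes only at times of the form $\tau_m+\ell_m-a$.
\end{lemma}

\begin{proof}
The body of a front is the longest body that ends directly behind it, if there is one. A front without a body neither strikes nor advances. It never acquires a body either. Indeed, a symbol that is followed by a digit or a front, and is not itself a digit or a head, can become one only if it is an advancing front, and then the next cell is overwritten.

So suppose that the front has a body at time $0$ and survives the first purge. The body has length at least $8$. Prefixed with a base, it gives the reference clock at some time $a\geq1$. The only outside influence on a body is that cells get overwritten, which destroys it or shortens its run of $\oo$'s. The cell preceding a body never turns into $\oo$ or $\bs$. Hence at time $t$ the front acts like the reference clock at time $t+a$, until it is erased, or its body is destroyed, or its head gets stuck at the rear end of the body for lack of a base. After that it never acts again.
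\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
Consider a segment of length $N$, with true fronts $R$ (facing right) and $L$ (facing left). While undisturbed, they follow the reference clock, and their distance during $[\tau_n,\tau_{n+1})$ is $N-2n-3$. Let $n^*>8$ be the least $n$ for which this is at most $6$.

We show by induction on time, for all segments at once, that the following holds until the strike at time $\tau_{n^*}+\ell_{n^*}$. The true clocks are undisturbed. The false fronts of the segment lie between $R$ and $L$, each at distance at least $3$ from the true front it faces. No left-hand side of a rule straddles an end of a clock. So under this hypothesis, the clocks of a segment write nothing outside it, and only a strike can disturb a true clock. By symmetry we consider only $R$.

\emph{No false front erases $R$.} Suppose that a false front $B$ strikes at time $s=\tau_m+\ell_m-a\in[\tau_n,\tau_{n+1})$, with $R$ in its range. If $\tau_m-a\geq\tau_n$, then $m>n$, and \eqref{eq:growth} gives $s\geq\tau_n+\ell_{n+1}>\tau_{n+1}$, which is absurd. So $B$ does not advance during $[\tau_n,s]$, and $R$ was already in its range at time $\tau_n$. The word $o^6$ written by the seed excludes $n=8$. Thus the advance of $R$ at time $\tau_n$ disarmed $B$, and $B$ is still disarmed at time $s$.

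\emph{Every front advances at most once during $I_n=(\tau_n,\tau_{n+1}+\ell_{n+1}]$.} An advance at a time $\tau_m-a>\tau_n$, where $a\geq0$, has $m>n$. The next one comes later than $\tau_n+2\ell_{n+1}$, which exceeds $\tau_{n+1}+\ell_{n+1}$ by \eqref{eq:growth}.

\emph{If $n+1<n^*$, then $R$ is armed for at least one of its strikes at times $\tau_n+\ell_n$ and $\tau_{n+1}+\ell_{n+1}$.} Otherwise, a false front $B$ disarms it at a time $s\in(\tau_n,\tau_n+\ell_n]$, and a false front $B'$ disarms it during $(\tau_{n+1},\tau_{n+1}+\ell_{n+1}]$. Both advances lie in $I_n$, so $B\neq B'$. Just after the purge of step $s$, both fronts were at most $8$ cells ahead of $R$. So one was among the eight cells behind the other, which is impossible after a purge.

\emph{False fronts keep their distance.} At time $1$, and after each armed strike of $R$, every false left-facing front is at distance at least $7$ from $R$. By the previous claim, each time $t\leq\tau_{n^*}$ is separated from an earlier such moment by an interval contained in some $I_n\cup I_{n+1}$. During that interval every front advances at most twice, so the distance stays at least $3$.

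At time $\tau_{n^*}$, the fronts $R$ and $L$ are armed and in each other's range. Any remaining false front has one of them among the eight cells behind it, and is purged in the next step. So $R$ and $L$ stay armed and strike each other at time $\tau_{n^*}+\ell_{n^*}$. This completes the induction.

Now the two symbols $\xx$ move to the bases, leaving $e$'s between them. These are stable by the assumption on $F$. At time $\theta(N)=\tau_{n^*}+\ell_{n^*}+n^*$, the segment contains $\triangleright\, e^{N-2}\,\triangleleft$. Until then both of its end cells are bases, and afterwards no clock symbol enters it. The second item therefore follows from operation~1.
\end{proof}

\subsection{Controllers}

In our applications, a symbol of $S$ has a \emph{Main Layer} and a \emph{Control Layer}. Letters are identified with the symbols whose Control Layer is blank, and a blank Control Layer always stays blank. The symbol $o$ is a letter. The symbols $\triangleright,e,\triangleleft$ carry $o$ on the Main Layer, and an empty workspace with end marks on the Control Layer.

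In this workspace, an open segment runs a multitape machine by Lemma~\ref{lem:realtime}, which we call its \emph{controller}. It ignores the Control Layers of other segments. The controller measures the length $N$ by bouncing a signal off the right mark, and can then do any computation in space $O(N)$. When it \emph{retires}, it becomes a signal that moves right and blanks the Control Layer, up to and including the right mark. By Proposition~\ref{prop:init}, it suffices to describe $F$ on the patterns that arise in this way, and to check that $e$ is stable. The latter will be evident in each case.

\section{Realization with the identity}\label{sec:id}

\begin{theorem}\label{thm:id}
Let $X\subset\A^\Z$ be a subshift. There is a CA $f$ with $\gls(f)=X$ and $f|_X=\mathrm{id}_X$ if and only if $X=X_C$ for a computably enumerable set $C$ of nonempty words whose lengths have greatest common divisor $1$.
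\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:coded}. Conversely, let $C_0\subset C$ be a finite set whose lengths have greatest common divisor $1$. Choose $D$ so that $C_0^*$ has words of all lengths at least $D/2$. For $N>D$, run a fixed enumeration of $C^*$ for $\lfloor N/2\rfloor$ steps, concatenate the words it has completed, and pad the result to length $N$ with a word of $C_0^*$. This defines $c(N)\in C^*\cap\A^N$, computable in space $O(N)$. Each word of $\lang(X)$ occurs in $c(N)$ for all large $N$.

Let the controller of a segment of length $N$ compute $c(N)$, copy it to the Main Layer, and retire. Otherwise the Main Layer never changes, so $f$ is the identity on $\A^\Z$. The orbit of a seeded configuration converges to a concatenation of words $c(N)$, which lies in $X$. For $s\in\lang(X)$, consider a cylinder that prescribes a long segment, placed so that $c(N)$ shows $s$ at the origin. All seeded configurations in it converge to a point of $[s]$. The first item of Lemma~\ref{lem:crit} gives $\gls(f)=X$.
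\end{proof}

\section{Realization with the shift}\label{sec:shift}

\subsection{Statement and auxiliary results}

\begin{theorem}\label{thm:shift}
Let $X\subset\A^\Z$ be a subshift and $d\neq0$ an integer. There exist an alphabet $\B\supset\A$ and a CA $f$ on $\B^\Z$ with $\gls(f)=X$ and $f|_X=\sigma^d|_X$ if and only if $X$ is chain mixing and $\Pi^0_2$.
\end{theorem}

Necessity follows from Proposition~\ref{prop:known}. A finite chain mixing subshift is a single fixed point, and is realized by a constant CA. So assume from now on that $X$ is infinite, chain mixing and $\Pi^0_2$. We treat $d=1$ first. The next lemma provides the periodic words and the gluing words.

\begin{lemma}\label{lem:words}
There are words $u_m\in\A^m$ and maps $\gamma_m\colon\A^m\to\A^m$, computable from $m\geq1$, with the following properties.
\begin{enumerate}
\item For all $s\in\lang(X)$ and $P\geq1$, there are infinitely many $m$ such that $s$ occurs in $u_m$ and ${}^\infty u_m^\infty$ is not $P$-periodic.
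\item For each $n$, there are $m_0\geq k\geq n$ and a set $W\subset\A^k$ as follows. Call a word \emph{admissible} if all its subwords of length $k$ are in $W$.
\begin{enumerate}
\item The length-$n$ subwords of the words of $W$ are in $\lang(X)$.
\item If $m\geq m_0$, then $u_mu_m$ is admissible, and $u_m\gamma_m(w)w$ is admissible for every admissible $w\in\A^m$.
\end{enumerate}
\end{enumerate}
\end{lemma}

We do not claim that $m_0$, $k$ and $W$ are computable from $n$.

\begin{proof}
Take $\phi$ as in \eqref{eq:pi2}. Let $h_m(v)$ be the largest $k\leq m$ such that for each $i<k$, some $l\leq m$ satisfies $\phi(v,i,l)$. It is nondecreasing in $m$, and its limit $h(v)$ is infinite exactly when $v\in\lang(X)$.

Call a word \emph{$(k,m)$-good} if $h_m(v)\geq k$ for each of its subwords $v$ of length at most $k$. Define \emph{$k$-good} in the same way with $h$. For fixed $k$, the two notions coincide for all large $m$. All words of $\lang(\mathcal S_k(X))$ are $k$-good. Since there are finitely many words of each length, we also have:
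\begin{equation}\label{eq:sound}
\text{for each $n$ and all large $k$, every $k$-good word of length $n$ is in $\lang(X)$.}
\end{equation}
Let $q_m(z)$ be the largest $k\leq m$ such that $z$ is $(k,m)$-good.

\emph{The words $u_m$.} Enumerate the pairs $(s,k)$ with $s\in\A^*$ and $k\geq\max(1,|s|)$. A word $u\in\A^m$ \emph{serves} $(s,k)$ if it contains $s$, if $q_m(uu)\geq k$, and if ${}^\infty u^\infty$ is not $k!$-periodic. At stage $m$, look among the first $m$ pairs for the first unmarked one that is served by a word of $\A^m$. Let $u_m$ be such a word, and mark the pair. If there is no such pair, let $u_m\in\A^m$ maximize $q_m(u_mu_m)$. All ties are broken lexicographically.

Fix $k$. Only finitely many pairs have second coordinate below $k$, and each is marked at most once. The mixing SFT $\mathcal S_k(X)$ has points of every large period. So in both cases of the definition, $q_m(u_mu_m)\geq k$ for large $m$. By \eqref{eq:sound}, it follows that
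\begin{equation}\label{eq:um}
\text{for each $k$ and all large $m$, the length-$k$ subwords of $u_mu_m$ are in $\lang(X)$.}
\end{equation}

Let $(s,k)$ be a pair with $s\in\lang(X)$. As $X$ is infinite, some $s'\in\lang(X)$ is not $k!$-periodic. By mixing, for every large $m$ there is a $u\in\A^m$ that contains $s$ and $s'$, with ${}^\infty u^\infty\in\mathcal S_k(X)$. Hence the pair can be served at all large stages, and it is eventually marked. Letting $k$ range over the integers above $P$ proves the first item.

\emph{The maps $\gamma_m$.} Let $\gamma_m(w)$ be a word $v\in\A^m$ that maximizes $q_m(u_mvw)$. Given $n$, choose $k\geq\max(n,2)$ as in \eqref{eq:sound}. Consider the graph with vertex set $\A^{k-1}$ in which each $k$-good word of length $k$ is an edge from its prefix to its suffix. The $k$-good words of length at least $k$ are exactly its paths.

Since $\mathcal S_k(X)$ is mixing, the edges in $\lang_k(X)$ form a strongly connected aperiodic subgraph. Let $K$ be the strongly connected component that contains this subgraph, and let $W$ be its edge set. Then $K$ is aperiodic, (a) holds, and the admissible words of length at least $k$ are the paths in $K$.

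Take $m_0\geq k$ so large that for $m\geq m_0$, the notions $(k,m)$-good and $k$-good coincide, the conclusion of \eqref{eq:um} holds, and any two vertices of $K$ are joined by a path of length $m+k-1$. Then $u_mu_m$ is admissible. If $w\in\A^m$ is admissible, then some $v\in\A^m$ makes $u_mvw$ admissible, so that $q_m(u_mvw)\geq k$. By maximality, $u_m\gamma_m(w)w$ is $k$-good, and so it is a path in the graph. This path begins and ends in the strongly connected component $K$. It therefore lies in $K$, which proves (b).
\end{proof}

\subsection{Streams and ranks}

We apply Proposition~\ref{prop:init} with an arbitrary letter $o\in\A$. The Main Layer has alphabet $\A$ and is shifted to the left. The only exception is the first cell of a segment whose controller has not retired: there the controller chooses the letter. Thus $f$ acts on $\A^\Z$ as $\sigma$.

Number the segments $[p_j,p_{j+1})$ of a seeded configuration from left to right, and let $N_j$ be their lengths. The \emph{output} $y_j(t)$ is the main letter of cell $p_j$ at time $t$, or $o$ if segment $j$ is still closed. Its \emph{input} is
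\[
z_j(t)=y_{j+1}(t-N_j).
\]
Once the segment has been open for $N_j$ steps, this is the letter that the shift delivers to cell $p_j$ at time $t$. A track of the Control Layer copies $y_{j+1}$ at the right mark and carries it to the left at speed $2$. In this way the controller \emph{previews} $z_j(t)$ at time $t-\lfloor N_j/2\rfloor$.

Put $P_m=2\cdot m!$ and $H_m=m(P_m+m)+1$. Fix an algorithm that prints, for $m=1,2,\dots$ in turn, an entry consisting of $u_m$, the table of $\gamma_m$, and the numbers $P_m$ and $H_m$ in unary. The \emph{rank} of a segment of length $N$ is the number of entries completed in $\lfloor\sqrt N\rfloor$ steps. Every large integer is the rank of some length. We take $D$ so large that all ranks are positive, and write $m_j$ for the rank of segment $j$.

\subsection{Merging segments}

The controller of a segment of length $N$ and rank $m$, with input $z$, goes through three stages.
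\begin{enumerate}
\item \emph{Computation.} It outputs $o$ while it measures $N$ and computes the entry of rank $m$. This takes more than $N$ steps, and the duration depends only on $N$.
\item \emph{Probing.} It outputs $u_mu_mu_m\cdots$. After the first $P_m$ steps, it compares each previewed letter with the one previewed $P_m$ steps earlier. The stage ends when it has counted $H_m$ mismatches.
\item \emph{Merging.} It continues the periodic output. Let $\beta$ be the first time at which a new copy of $u_m$ is due to begin and for which no letter of
\[
w=z(\beta+m)\cdots z(\beta+2m-1)
\]
has been previewed yet. The controller records $w$, looks up $\gamma_m(w)$, outputs this word at times $\beta,\dots,\beta+m-1$, and retires.
\end{enumerate}
From time $\beta+m$ on, the output equals the input. So around time $\beta$, the output reads $u_m\gamma_m(w)w$.

All this can be done in real time and space $O(N)$. The periodic output uses two copies of $u_m$, one being read while the other is rewound. The comparison uses two tapes of length $m!$, one being read and overwritten while the other is rewound. Mismatches and waiting times are counted on unary tapes, and $\lfloor N/2\rfloor\bmod m$ is computed during the first stage. Finally, $w$ is known at least $\lfloor N/2\rfloor-2m$ steps before time $\beta$, whereas the lookup takes $O(m\sqrt N)$ steps and $m!\leq\sqrt N$. There is enough time if $D$ is large. This completes the definition of $f$.

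\subsection{Proof of correctness}

Fix a seeded configuration. We give each output letter $y_j(t)$ a \emph{rank}. It is $0$ before the probing stage, and $m_j$ during the probing and merging stages. After retirement, it is the rank of the letter $y_{j+1}(t-N_j)$ being relayed. These ranks serve only the analysis.

\begin{lemma}\label{lem:ranks}
The ranks along each output $y_j$ are nondecreasing, and the letters relayed after retirement have rank above $m_j$. Every finite run of letters of rank $m\geq1$ is a subword of $u_m^iv$ for some $i\in\N$ and $v\in\A^m$.
\end{lemma}

\begin{proof}
We use induction on time, for all $j$ at once. The claims are clear before retirement. Suppose that controller $j$, of rank $m$, has counted $H_m$ mismatches. The induction hypothesis applies to the part of $y_{j+1}$ that it has previewed.

Assume that all these letters have rank at most $m$. They form at most $m+1$ runs of constant rank. A run of rank $0$ is constant. A run of positive rank is $P_m$-periodic, except possibly in its last $m$ letters. So a mismatch occurs only among the first $P_m$ letters of a run other than the first, or among the last $m$ letters of a run of positive rank. This allows at most $m(P_m+m)<H_m$ mismatches, a contradiction.

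Hence some previewed letter has rank above $m$, and so do all later letters of $y_{j+1}$. Only such later letters are relayed, and they inherit the remaining claims from $y_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:quality}
Let $n$, $k$, $m_0$ and $W$ be as in Lemma~\ref{lem:words}. Any $k$ consecutive letters of an output $y_j$ that all have rank at least $m_0$ form a word of $W$.
\end{lemma}

\begin{proof}
We use induction on the time of the last letter, for all $j$ at once. If all $k$ letters are relayed, then they occur earlier in $y_{j+1}$ with the same ranks, and we are done.

Otherwise one of them has rank $m=m_j$, so $m\geq m_0\geq k$. If the word ends before the time $\beta$ of controller $j$, or if there is no such time, then it occurs in the admissible word $u_mu_m$. In the remaining case it occurs in $u_m\gamma_m(w)w$. The word $w$ appeared in $y_{j+1}$ before time $\beta$, and its letters have rank above $m$ by Lemma~\ref{lem:ranks}. By induction $w$ is admissible. Hence so is $u_m\gamma_m(w)w$.
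\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
We verify the second item of Lemma~\ref{lem:crit}, with $G$ the set of seeded configurations. Let $U$, $s$, $n$ and $T$ be given. Shrink $U$ so that it prescribes consecutive seeds $p_0<\dots<p_J$, with $p_0<-n$ and $p_J>\max(n,|s|)$, while the lengths of segments $J$ and $J+1$ can still be chosen freely above $D$. Let $\mu$ be the largest rank of the segments $0,\dots,J-1$. Take $m_0$ from Lemma~\ref{lem:words}, applied to the length $2n+1$.

By the first item of that lemma, there is a rank $M\geq m_0$ such that $u_M$ contains $s$ and ${}^\infty u_M^\infty$ is not $P_\mu$-periodic. It is then not $P_m$-periodic for any $m\leq\mu$. Give segment $J$ a length of rank $M$.

Imagine first that segment $J+1$ never opens. Then controller $J$ sees no mismatch and repeats $u_M$ forever. Controller $J-1$ cannot probe forever, as it would see infinitely many mismatches. So it retires, and its output eventually repeats $u_M$ as well. The same then happens to the controllers $J-2,\dots,0$. Thus there is a time $t_1\geq T$ at which the cells $[p_0,p_J)$ have blank Control Layers, carry letters of $y_J$ of rank $M$, and show $s$ at the origin. The time $t_1$ depends only on the lengths $N_0,\dots,N_J$.

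Now choose $N_{J+1}$ with $\theta(N_{J+1})>t_1$. Let $U'$ be the resulting cylinder, and $x\in U'\cap G$. Up to time $t_1$, the segments $0,\dots,J$ behave as just described, so $f^{t_1}(x)\in[s]$. At all later times, the cells $[p_0,p_J)$ have blank Control Layers and carry consecutive letters of $y_J$. These have rank at least $M$ by Lemma~\ref{lem:ranks}. Lemma~\ref{lem:quality} gives $f^t(x)_{[-n,n]}\in\lang(X)$ for all $t\geq t_1$. Hence $\gls(f)=X$, which settles $d=1$.

For comeager many $x$, we have shown that $\omega(x)$ lies in $X$ and meets each $[s]$ with $s\in\lang(X)$. Since $\sigma(\omega(x))=f(\omega(x))=\omega(x)$, this means $\omega(x)=X$. Let $d>1$, and write $\omega_d(x)$ for the set of limit points under $f^d$. For such $x$, we have $\omega_d(x)\subset X$ and
\[
X=\bigcup_{0\leq i<d}\sigma^i(\omega_d(x)).
\]
The inclusion gives $\gls(f^d)\subset X$. The equality, applied to an $x$ in the realm of the subshift $\gls(f^d)$, gives the converse. Negative $d$ follow by reflection, which preserves the class of chain mixing $\Pi^0_2$ subshifts.
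\end{proof}

\subsection{Corollaries}

Combining Theorem~\ref{thm:shift} with Proposition~\ref{prop:known} removes the extra hypothesis from \cite[Cor.~7.13]{ENT} as well.

\begin{corollary}
A chain transitive $\Pi^0_2$ subshift is a generic limit set if and only if it is chain mixing. An arbitrary chain transitive subshift is an inclusion-minimal generic limit set if and only if it is chain mixing and $\Pi^0_2$.
\end{corollary}

The hypothesis we removed is a real restriction. Let $Y$ be a Sturmian shift whose slope is $\Delta^0_2$ but not computable. It is minimal and has no nontrivial finite factor, so it is chain mixing. Let $Z$ be a chain mixing subshift with a $\Pi^0_2$-complete language, as in \cite[Section~7.7]{ENT}. Then $Y\times Z$ is chain mixing and $\Pi^0_2$, but not $\Delta^0_2$. A $\Pi^0_1$ subshift of $Y\times Z$ would project onto $Y$. This would make $Y$ a minimal $\Pi^0_1$ subshift, and hence computable. So $Y\times Z$ satisfies neither hypothesis of \cite[Theorem~7.1]{ENT}.

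\section{Realization of nonwandering SFTs}\label{sec:sft}

\begin{theorem}\label{thm:sft}
A nonwandering SFT is the generic limit set of a CA if and only if its components are mixing and each of them is a factor of every other.
\end{theorem}

\begin{proof}
A component of period greater than $1$ gives a finite factor with a point that is not fixed. So necessity follows from the last item of Proposition~\ref{prop:known}.

Conversely, let $X\subset\A^\Z$ have mixing components $X_i$, indexed by $i\in\Z/c\Z$, with factor maps $X_i\to X_{i+1}$. Together these form a block map on $X$. Composing it with a power of $\sigma$, we get a map $g$ with neighborhood $[1,r]$ and $g(X_i)=X_{i+1}$. Extend its local rule to the alphabet $\A\cup\{\#\}$, so that ${}^\infty\#^\infty$ is fixed. Let $k\geq r$ be a common window size of the $X_i$ for which the sets $\lang_k(X_i)$ are disjoint.

Let $\Gamma$ be the graph on $\lang_k(X)$ with an edge $w\to w'$ whenever some $z\in X\cap[w]$ has $g(z)\in[w']$. A sequence $(w_t)$ indexed by an interval of times is \emph{legal} if it is a path in $\Gamma$ with $w_t\in\lang(X_t)$. We need two facts.

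(A) \emph{There is an $L\geq k$ such that for $n\geq L$, each vertex in $\lang_k(X_i)$ is joined to each vertex in $\lang_k(X_{i+n})$ by a path of length $n$.} Indeed, given such vertices $w$ and $w'$, some $z\in X_i$ has $g^n(z)\in[w']$. This depends only on $z_{[n,\infty)}$. For large $n$, mixing lets us change the rest of $z$ so that $z\in[w]$.

(B) \emph{Suppose that from time $t_0$ to a time $t\geq t_0+l$, the cells $[b,b+k)$ carry a legal sequence and the cells $[b-l,b)$ are updated by $g$. Then at time $t$, the cells $[b-l,b+k)$ carry a word of $\lang(X_t)$.} To see this, suppose that at time $t'$ the word on $[b-i,b+k)$ is in $\lang(X_{t'})$. Splice a point containing it with a point that witnesses the next edge of the legal sequence. The image of the resulting point under $g$ agrees with the next row on $[b-i-1,b+k)\cap[b-l,b+k)$. Now use induction, starting from $i=0$.

Apply Proposition~\ref{prop:init} with $o=\#$ and $D$ large. The Main Layer is updated by $g$, except in the first $k$ cells of a segment whose controller has not retired, where the controller chooses the word. The \emph{output} of a segment is the content of these cells. Its \emph{input} is what they would contain if they too were updated by $g$. As $g$ looks only to the right, that change would not affect the rest of the segment.

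By (A), for each $m$ there is a closed path $\pi_m$ in $\Gamma$, computable from $m$, that contains all paths of length $m$. Define the rank of a segment as in Section~\ref{sec:shift}, using the list $\pi_1,\pi_2,\dots$. A controller of length $N$ and rank $m$ first outputs $\#^k$, while it computes $\pi_m$ and $\theta(N)\bmod c$. By counting its own steps modulo $c$, it then knows the time modulo $c$. It goes on to output $\pi_m$ repeatedly, in a phase that makes the output legal.

When the right mark first sees a letter other than $\#$ in the next segment, it signals the controller. Once the controller has received the signal and is outputting $\pi_m$, it waits $N$ more steps. At that time $t$, it reads off its input at time $t+L$, which is determined by the cells at offsets $[L,k+rL)$ of the segment. It outputs a path of length $L$ from its current vertex to that word, and retires. From time $t+L$ on, its output equals its input.

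By induction on time, each output is legal from the moment it stops being $\#^k$. Indeed, (B) applied to the output of the next segment shows that the input is legal from time $t$ on, and that the word read off belongs to $\lang_k(X_{t+L})$. The required path then exists by (A). Every controller eventually receives its signal and retires. So (B) gives $\omega(x)\subset X$ for every seeded $x$.

It remains to produce a given $s\in\lang(X)$ after a given time $T$, inside a given cylinder. Prescribe consecutive seeds $p_0<\dots<p_J$ as before, with $p_0<0$ and $b=p_J>|s|$. Choose $z\in X$ with $g^b(z)\in[s]$. The words $g^i(z)_{[b,b+k)}$ for $0\leq i\leq b$ form a path in $\Gamma$. Suppose that segment $J$ outputs this path while the cells $[0,b)$ are updated by $g$. After $i$ steps the row agrees with $g^i(z)$ on $[b-i,b+k)$, so $s$ appears at the origin.

Give segment $J$ a rank $m\geq b$. While segment $J+1$ is closed, controller $J$ keeps repeating $\pi_m$, and the segments $0,\dots,J-1$ lose their Control Layers within a time independent of $N_{J+1}$. If $N_{J+1}$ is large enough, the path is therefore output after that time and after $T$. The second item of Lemma~\ref{lem:crit} gives $\gls(f)=X$.
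\end{proof}

\section{Future work}\label{sec:future}

Theorems~\ref{thm:id} and~\ref{thm:shift} describe the generic limit sets on which a CA acts as any prescribed power of the shift. Theorem~\ref{thm:sft} leaves out the SFTs with transitions between components, and does not treat sofic shifts. It does show what a full answer must involve. The union of two mixing SFTs on disjoint alphabets is a generic limit set exactly when each factors onto the other. So an algorithm for Open problem~8.3 of \cite{ENT} would also decide that relation.

\begin{ask}
Which SFTs that are not nonwandering are generic limit sets?
\end{ask}

The proof of Theorem~\ref{thm:shift} uses the fact that the shift carries an approximately correct word arbitrarily far without making it worse. Other block maps need not have this property.

\begin{ask}
Which pairs $(X,g)$ are of the form $(\gls(f),f|_{\gls(f)})$ for a CA $f$?
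\end{ask}

Finally, our automata use auxiliary states, as do those of \cite{ENT}.

\begin{ask}
Can one always take $\B=\A$ in Theorem~\ref{thm:shift}?
\end{ask}

\begin{thebibliography}{99}

\bibitem{BDPST}
L.~Boyer, M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier.
$\mu$-limit sets of cellular automata from a computational complexity perspective.
\emph{J. Comput. System Sci.} 81 (2015). arXiv:1309.6730.

\bibitem{De}
M.~Delacourt.
Rice's theorem for generic limit sets of cellular automata.
arXiv:2106.07907, 2021.

\bibitem{DPST}
M.~Delacourt, V.~Poupet, M.~Sablik and G.~Theyssier.
Directional dynamics along arbitrary curves in cellular automata.
\emph{Theoret. Comput. Sci.} 412 (2011).

\bibitem{DG}
S.~Djenaoui and P.~Guillon.
The generic limit set of cellular automata.
\emph{J. Cell. Autom.} 14 (2019). arXiv:1808.08716.

\bibitem{ENT}
S.~J. Esnay, A.~N\'u\~nez and I.~T\"orm\"a.
Arithmetical complexity of the language of generic limit sets of cellular automata.
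\emph{J. Comput. System Sci.} 134 (2023), 20--41. We use the numbering of arXiv:2204.06215.

\bibitem{HS}
B.~Hellouin de Menibus and M.~Sablik.
Characterisation of sets of limit measures after iteration of a cellular automaton on an initial measure.
arXiv:1301.1998, 2013.

\bibitem{LM}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{Mi}
J.~Milnor.
On the concept of attractor.
\emph{Comm. Math. Phys.} 99 (1985), 177--195.

\bibitem{RS}
C.~Rojas and M.~Sablik.
On the algorithmic descriptive complexity of attractors in topological dynamics.
\emph{Ergodic Theory Dynam. Systems} (2025). arXiv:2311.15234.

\bibitem{To}
I.~T\"orm\"a.
Complexity of generic limit sets of cellular automata.
In \emph{AUTOMATA 2020}, Lecture Notes in Computer Science 12286, 126--138. arXiv:1911.10731.

\end{thebibliography}

\end{document}
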